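\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newtheorem{teo}{Theorem}[section]
\newtheorem{dfn}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[teo]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\title[The strong link condition for even Artin groups]{On the necessity of the strong link condition for even Artin groups}
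\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong $n$-link condition on a character $\chi$ of an even Artin group $G$ is known to imply $[\chi]\in\Sigma^n(G,\ZZ)$. We study the converse. We show that $[\chi]\in\Sigma^{2n}(G,\ZZ)$ implies the strong $n$-link condition, which determines $\Sigma^\infty(G,\ZZ)$, and that $2n$ is optimal for every $n$. In particular the $\Sigma^1$-conjecture for Artin groups is false, although we prove it for all Artin groups without the label $4$. For even Artin groups the converse holds in every degree unless the label $4$ occurs together with a label $2k$, with $k\geq3$ odd. If both labels are allowed, membership in $\Sigma^n(G,\ZZ)$ is undecidable for each $n\geq 2$, even for groups of $\FC$-type.
\end{abstract}

\maketitle

\section{Introduction}

The invariants $\Sigma^n(G,\ZZ)$ and $\Sigma^n(G)$ of Bieri, Neumann, Strebel and Renz \cite{BNS,BR,Renz} are sets of classes of characters $\chi:G\to\RR$. They tell which subgroups of $G$ with abelian quotient are of type $\FP_n$ or $\F_n$. For right-angled Artin groups (RAAGs), Meier, Meinert and VanWyk \cite{MMVW} described them in terms of links in the flag complex of the defining graph. This paper is about how far that description extends to even Artin groups.

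Let $\Gamma$ be a finite simple graph whose edges $e$ carry labels $\ell(e)\geq2$. The Artin group $A_\Gamma$ is generated by the vertices, with a relation $vwv\cdots=wvw\cdots$ between words of length $\ell(e)$ for each edge $e=\{v,w\}$. It is \emph{even} if all labels are even, and then we write $\ell(e)=2k_e$. An edge is \emph{large} if $\ell(e)>2$. In an even graph, a set of vertices is \emph{spherical} if it spans a clique whose large edges are pairwise disjoint. The group is of \emph{$\FC$-type} if every clique is spherical, that is, if no triangle has two large edges.

Fix a character $0\neq\chi:A_\Gamma\to\RR$. A vertex $v$ is \emph{dead} if $\chi(v)=0$ and \emph{living} otherwise. An edge $\{v,w\}$ is \emph{dead} if its label is even and bigger than $2$ and $\chi(v)=-\chi(w)\neq0$. Deleting the dead vertices and the open dead edges leaves the \emph{living subgraph} $\LL^\chi$.

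Suppose that $\Gamma$ is even. Let $\cB^\chi$ be the family of spherical sets that are unions of dead vertices and dead edges, the empty set included. For $\Delta\in\cB^\chi$, let $L_\Delta$ be the simplicial complex whose simplices are the cliques $Z$ of $\LL^\chi$ such that $Z\cap\Delta=\emptyset$ and $Z\cup\Delta$ is spherical. In the $\FC$ case this is the flag complex of the link of $\Delta$ in $\LL^\chi$.

\begin{dfn}[\cite{BCM,EM}]
The character $\chi$ satisfies the \emph{strong $n$-link condition} if $L_\Delta$ is $(n-1-|\Delta|)$-acyclic for all $\Delta\in\cB^\chi$ with $|\Delta|\leq n$. Here $(-1)$-acyclic means non-empty.
\end{dfn}

Blasco-Garc\'ia, Cogolludo-Agust\'in and Mart\'inez-P\'erez \cite{BCM} proved that, for even Artin groups of $\FC$-type, this condition implies $[\chi]\in\Sigma^n(A_\Gamma,\ZZ)$. They left the converse open. Escart\'in-Ferrer and Mart\'inez-P\'erez \cite{EM} extended the implication to Artin groups satisfying the $K(\pi,1)$-conjecture. They also obtained the converse in some cases, notably for even groups in which a single prime divides $k_e$ for all large edges $e$. More recently, it was determined in \cite{AEM} when the homological invariants are dense.

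For $n=1$ the converse is a case of the \emph{$\Sigma^1$-conjecture} \cite{AK}. This predicts that, for any Artin group, $[\chi]\in\Sigma^1(A_\Gamma)$ if and only if $\LL^\chi$ is connected and \emph{dominating}, meaning that each dead vertex has a living neighbour. It has been proved for many families, among them graphs of circuit rank at most two \cite{M2001,AK,Almeida}, even graphs with no even cycle of large edges \cite{Kochloukova}, and the balanced graphs of \cite{Escartin}. A corresponding $\Sigma^2$-conjecture is stated in \cite{Escartin}.

Our main result gives two converses. Call a vertex \emph{mixed} if it lies on a dead edge labelled $4$ and also on a dead edge whose label is congruent to $2$ modulo $4$.

\begin{teo}\label{teo:main}
Let $G=A_\Gamma$ be an even Artin group, $0\neq\chi:G\to\RR$ a character and $n\geq1$.
\begin{itemize}
\item[i)] If $[\chi]\in\Sigma^{2n}(G,\ZZ)$, then $\chi$ satisfies the strong $n$-link condition. Hence $[\chi]\in\Sigma^\infty(G,\ZZ)$ if and only if $L_\Delta$ is acyclic for every $\Delta\in\cB^\chi$.
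\item[ii)] Assume that there are no two mixed vertices $v,w$ with $\chi(v)=-\chi(w)$. Then $[\chi]\in\Sigma^n(G,\ZZ)$ if and only if $\chi$ satisfies the strong $n$-link condition.
\end{itemize}
\end{teo}

Part ii) computes all the invariants $\Sigma^n(G,\ZZ)$ when $\Gamma$ has no label $4$, and also when all large labels are divisible by $4$. It therefore contains the case of a common prime from \cite{EM}. Part i) is optimal, and the hypothesis in ii) cannot be dropped.

\begin{teo}\label{teo:sharp}
For each $n\geq1$ there are an even Artin group $G$ of $\FC$-type and a character $\chi:G\to\ZZ$ such that $[\chi]\in\Sigma^{2n-1}(G)$ and the strong $n$-link condition fails. In particular, the $\Sigma^1$-conjecture and the $\Sigma^2$-conjecture are false.
\end{teo}

The counterexample for $n=1$ is elementary, and Proposition~\ref{prop:example} can be read on its own. It uses the label $4$, as any counterexample must, even if odd labels are allowed.

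\begin{teo}\label{teo:sigma1}
Let $A_\Gamma$ be an arbitrary Artin group and $\chi\neq0$ a character with no dead edge labelled $4$. Then $[\chi]\in\Sigma^1(A_\Gamma)$ if and only if $\LL^\chi$ is connected and dominating.
\end{teo}

One might hope that a finer combinatorial condition describes $\Sigma^n(A_\Gamma,\ZZ)$ for all even groups of $\FC$-type. For $n\geq2$, no condition that can be checked algorithmically does so.

\begin{teo}\label{teo:undecidable}
Fix $n\geq2$ and an odd integer $k\geq3$. No algorithm decides, given a graph $\Gamma$ of $\FC$-type with labels in $\{2,4,2k\}$ and a character $\chi$ with values $\pm1$ on the vertices, whether $[\chi]\in\Sigma^n(A_\Gamma,\ZZ)$, or equivalently whether $\ker\chi$ is of type $\FP_n$. This remains true if only one edge is labelled $2k$.
\end{teo}

Thus, for a set of even labels containing $2$ and for $n\geq2$, either the strong $n$-link condition describes $\Sigma^n(A_\Gamma,\ZZ)$ for all graphs with those labels, or the membership problem is undecidable. Undecidability was known for $\Sigma^1$ of arbitrary finitely presented groups \cite{CDKV}. It also holds for the homotopical invariant $\Sigma^2$ of RAAGs, which involves simple connectivity \cite{BB}, whereas their homological invariants are computable. We do not settle whether membership in $\Sigma^1(A_\Gamma)$ is decidable.

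Sections~\ref{sec:Sigma} and~\ref{sec:Novikov} set up the Novikov homology of an even Artin group. Theorem~\ref{teo:main} is proved in Section~\ref{sec:main}, Theorems~\ref{teo:sharp} and~\ref{teo:sigma1} in Section~\ref{sec:conj}, and Theorem~\ref{teo:undecidable} in Section~\ref{sec:undecidable}. In Section~\ref{sec:homotopic} we determine the homotopical invariant $\Sigma^\infty(A_\Gamma)$ in the $\FC$ case.

\section{Sigma-invariants}\label{sec:Sigma}

Let $G$ be a group of type $\F_n$ and $\chi:G\to\RR$ a non-zero character, with class $[\chi]$ modulo positive scalars. By definition, $[\chi]\in\Sigma^n(G,\ZZ)$ if $\ZZ$ is of type $\FP_n$ over the monoid ring of $\{g\mid\chi(g)\geq0\}$. The homotopical invariant $\Sigma^n(G)$ is defined by the essential $(n-1)$-connectedness of the superlevel sets of $\chi$ in the universal cover of a $K(G,1)$ with finite $n$-skeleton. Both sequences decrease, and $\Sigma^\infty$ denotes the intersection.

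We use the following standard facts \cite{BNS,BR,Renz}. One has
$$\Sigma^1(G)=\Sigma^1(G,\ZZ),\qquad\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G,\ZZ)\quad(n\geq2).$$
If $[\chi]\in\Sigma^1(G)$ and $\chi$ factors through a quotient of $G$, then the induced character lies in $\Sigma^1$ of that quotient. If $\chi(G)\subseteq\ZZ$, then $\ker\chi$ is of type $\FP_n$ if and only if $[\chi],[-\chi]\in\Sigma^n(G,\ZZ)$. For Artin groups the sign is irrelevant, because inverting all the generators defines an automorphism.

The \emph{Novikov ring} $\Lambda$ of $\chi$ consists of the formal sums $\sum_gn_gg$, $n_g\in\ZZ$, whose support has finitely many elements with $\chi(g)\leq r$ for each $r\in\RR$. Put $q_k(z)=1+z+\dots+z^{k-1}$. If $\chi(g)\neq0$, then $1-g$ is a unit of $\Lambda$, and hence so is $q_k(g)=(1-g^k)(1-g)^{-1}$.

\begin{teo}[Sikorav \cite{Sikorav}; see \cite{Bieri}]\label{teo:sikorav}
Let $G$ be of type $\FP_n$. Then $[\chi]\in\Sigma^n(G,\ZZ)$ if and only if $\H_i(G,\Lambda)=0$ for all $i\leq n$.
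\end{teo}

Let $\FF$ be a field and $N$ a left $\FF G$-module. We write $\widehat N$ for the space of formal sums $\sum_{r\in\RR}m_rt^r$, $m_r\in N$, with finitely many non-zero terms below each bound. The rule $g\cdot mt^r=(gm)t^{r+\chi(g)}$ makes $\widehat N$ a left $\Lambda$-module. We identify $N$ with $Nt^0$.

\begin{corol}\label{cor:test}
If $[\chi]\in\Sigma^n(G,\ZZ)$, then $\H^i(G,\widehat N)=0$ for all $i\leq n$.
\end{corol}
\begin{proof}
Let $C_\bullet$ be a free resolution of $\ZZ$ over $\ZZ G$. The complex $\Lambda\otimes_GC_\bullet$ is free over $\Lambda$ and exact in degrees at most $n$, so it has a contracting homotopy in those degrees. Now apply $\Hom_\Lambda(-,\widehat N)$.
\end{proof}

We also need Meinert's inequality for direct products.

\begin{teo}[{\cite[Lemma 9.1]{Gehrke}, see also \cite{BG}}]\label{teo:meinert}
Let $G_1,G_2$ be of type $\F_\infty$, and let $\chi$ be a character of $G_1\times G_2$ with non-zero restrictions $\chi_1,\chi_2$. If $[\chi_i]\in\Sigma^{n_i}(G_i,\ZZ)$ for $i=1,2$, then $[\chi]\in\Sigma^{n_1+n_2+1}(G_1\times G_2,\ZZ)$. The same holds for the homotopical invariants.
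\end{teo}

\section{Even Artin groups and their Novikov homology}\label{sec:Novikov}

In this section $G=A_\Gamma$ is even and $\chi\neq0$.

\subsection{The Salvetti resolution}
A spherical set $X$ is partitioned into \emph{blocks}, namely its large edges and its remaining single vertices. Vertices in different blocks commute. For a block $B$ and $Y\subseteq B$ we define $T_B^Y\in\ZZ G$ by $T_B^B=1$, $T_{\{v\}}^\emptyset=1-v$ and, for a large edge $e=\{v,w\}$,
$$T_e^{\{w\}}=(1-v)q_{k_e}(wv),\qquad T_e^\emptyset=(1-v)q_{k_e}(wv)(1-w).$$
The last element is the signed sum of the $4k_e$ elements given by alternating words of length at most $2k_e$, so it is symmetric in $v$ and $w$. For $Y\subseteq X$ put $T_X^Y=\prod_BT_B^{B\cap Y}$ and $T_X=T_X^\emptyset$. Then
\begin{equation}\label{eq:chain}
T_X^Z=T_X^YT_Y^Z\qquad\text{for }Z\subseteq Y\subseteq X.
\end{equation}

The irreducible spherical parabolic subgroups of $G$ have rank at most two, so $G$ satisfies the $K(\pi,1)$-conjecture by \cite{Charney}; for $\FC$-type see \cite{CD}. The Salvetti complex \cite{Salvetti} therefore gives a finite free resolution $C_\bullet$ of $\ZZ$ by left $\ZZ G$-modules (see also \cite[Section 3]{Escartin}). It has a basis element $\sigma_X$ of degree $|X|$ for each spherical set $X$, and
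$$\partial\sigma_X=\sum_{v\in X}\langle X_v\mid X\rangle\,T_X^{X_v}\sigma_{X_v}.$$
Here $X_v=X\setminus\{v\}$, each $X$ is oriented as a simplex, and $\langle X_v\mid X\rangle=\pm1$ is the incidence number.

\subsection{A filtration}
The following is a version over $\Lambda$ of the decompositions used for cyclic covers in \cite[Section 5]{BCM} and \cite{EM}.

For $X$ spherical, let $\Delta(X)\in\cB^\chi$ be the union of the dead vertices and dead edges in $X$. The sets $X$ with $\Delta(X)=\Delta$ are exactly the sets $Z\cup\Delta$, where $Z$ is a possibly empty simplex of $L_\Delta$. Indeed, no dead edge joins such a $Z$ to $\Delta$, since the living vertices of $\Delta$ already lie on large edges of $\Delta$. When working with a given $\Delta$, we orient $Z\cup\Delta$ by listing $Z$ first.

If $v\in\Delta$, then $\Delta(X_v)\subsetneq\Delta$. If $v\in Z$, then $\Delta(X_v)=\Delta$ and $T_X^{X_v}$ is a unit of $\Lambda$. To see the latter, note that $\chi(v)\neq0$, and that $\chi(wv)\neq0$ if $\{v,w\}$ is a block. By \eqref{eq:chain}, $T_X^\Delta$ is a unit too.

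Let $F_p\subseteq\Lambda\otimes_GC_\bullet$ be the subcomplex spanned by the $\sigma_X$ with $|\Delta(X)|\leq p$. We write $\overline C$ for augmented simplicial (co)chains and $\overline\H$ for reduced (co)homology.

\begin{lem}\label{lem:filtration}
The maps $\lambda\sigma_{Z\cup\Delta}\mapsto\lambda T_{Z\cup\Delta}^\Delta\otimes Z$ define an isomorphism of complexes
$$F_p/F_{p-1}\cong\bigoplus_{\Delta\in\cB^\chi,\ |\Delta|=p}\Lambda\otimes_\ZZ\overline C_{\bullet-p-1}(L_\Delta).$$
\end{lem}
\begin{proof}
In the quotient, only the terms of $\partial\sigma_{Z\cup\Delta}$ with $v\in Z$ survive. So the map is a chain map by \eqref{eq:chain}. It is bijective because the $T_{Z\cup\Delta}^\Delta$ are units.
\end{proof}

Since $\Lambda$ is flat over $\ZZ$, Theorem~\ref{teo:sikorav} recovers the known implication.

\begin{corol}[\cite{BCM,EM}]\label{cor:sufficient}
The strong $n$-link condition implies $[\chi]\in\Sigma^n(G,\ZZ)$.
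\end{corol}

\subsection{The second homology group}
The next result is needed only in Section~\ref{sec:undecidable}. Put $U=\H_1(L_\emptyset,\ZZ)$. For a dead edge $e=\{x,y\}$, always written with $\chi(x)>0$, let $U_e\leq U$ be generated by the classes of the squares $(x,w,y,w')$, where $w,w'$ are vertices of $L_e$. With $e$ running over the dead edges, define
$$Q=(\Lambda\otimes U)\Big/\sum_e\Lambda T_e\otimes U_e,\qquad P=(\ZZ G\otimes U)\Big/\sum_e\ZZ G\,q_{k_e}(xy)\otimes U_e.$$

\begin{prop}\label{prop:H2}
Assume that there are no dead vertices, that $L_\emptyset$ is connected, and that $L_e\neq\emptyset$ for every dead edge $e$. Then $\H_0(G,\Lambda)=\H_1(G,\Lambda)=0$ and $\H_2(G,\Lambda)\cong Q$. Moreover, $P=0$ implies $Q=0$.
\end{prop}
\begin{proof}
The strong $1$-link condition holds, which gives the vanishing. We have $F_1=F_0$, and $F_2$ contains all the $\sigma_X$ with $|X|\leq3$. So the pair $(F_2,F_0)$ and Lemma~\ref{lem:filtration} give an exact sequence
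$$\bigoplus_e\Lambda\otimes\overline\H_0(L_e)\longrightarrow\Lambda\otimes U\longrightarrow\H_2(G,\Lambda)\longrightarrow0.$$
By \eqref{eq:chain}, $\lambda\sigma_X\mapsto\lambda T_X\otimes X$ is a chain map into the augmented chains, over $\Lambda$, of the complex of all spherical sets. On $F_0$ it is the isomorphism of Lemma~\ref{lem:filtration}. The class of $w-w'$ in $\overline\H_0(L_e)$ is represented by
$$(T^e_{w\cup e})^{-1}\sigma_{w\cup e}-(T^e_{w'\cup e})^{-1}\sigma_{w'\cup e}.$$
This is sent to $T_e\otimes\big((w\cup e)-(w'\cup e)\big)$, whose boundary is $\pm T_e\otimes(x,w,y,w')$. Hence $\H_2(G,\Lambda)\cong Q$.

Suppose that $P=0$, and let $u_1,\dots,u_r$ generate $U$. Each $1\otimes u_i$ is a sum of terms $g\,q_{k_e}(xy)\otimes u$ with $g\in G$ and $u\in U_e$. Taking homogeneous components, we may assume that $\chi(g)=0$. As $1-y$ is a unit, $q_{k_e}(xy)\otimes u=q_{k_e}(xy)x\otimes u$ in $Q$. So $u_i=\sum_j\theta_{ij}u_j$ in $Q$, where the $\theta_{ij}\in\ZZ G$ are supported on elements with $\chi>0$. The matrix $I-(\theta_{ij})$ is inverted over $\Lambda$ by the geometric series, and so $Q=0$.
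\end{proof}

\section{Proof of Theorem~\ref{teo:main}}\label{sec:main}

We shall produce non-zero classes in $\H^*(G,\widehat N)$ and apply Corollary~\ref{cor:test}. One-dimensional modules built from roots of unity were used for related purposes in \cite{Kochloukova,Escartin}. They suffice for part i), while part ii) uses larger modules.

Let $\FF$ be algebraically closed and $\Delta\in\cB^\chi$. An $\FF G$-module $N$ is \emph{adapted to $\Delta$} if all dead vertices act trivially and the two ends of each dead edge $e\subseteq\Delta$ act by scalars whose product is a root of $q_{k_e}$. Any module can be made adapted by redefining the action of just these vertices. This is because the dead edges of $\Delta$ are disjoint, and an even Artin relation holds as soon as one of its two generators acts by a scalar.

The complex $\Hom_G(C_\bullet,\widehat N)$ consists of functions $f$ on spherical sets, with
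$$df(X)=\sum_{v\in X}\langle X_v\mid X\rangle\,T_X^{X_v}f(X_v).$$
Let $\cS$ be the family of spherical sets $X\supseteq\Delta$ such that $X\setminus\Delta$ has no dead vertex. Let $D^\bullet$ be the space of cochains supported on $\cS$.

\begin{lem}\label{lem:summand}
Let $N$ be adapted to $\Delta$. Then $D^\bullet$ is a direct summand of the complex $\Hom_G(C_\bullet,\widehat N)$. The formula $\rho(f)(Z)=(T_{Z\cup\Delta}^\Delta)^{-1}f(Z\cup\Delta)$ defines a surjective cochain map
$$\rho:D^\bullet\to\overline C^{\,\bullet-|\Delta|-1}(L_\Delta,\widehat N).$$
Its kernel has a finite filtration whose quotients are sums of complexes $\overline C^{\,\bullet-|\Delta'|-1}(L_{\Delta'},\widehat N)$, with $\Delta'\in\cB^\chi$ and $|\Delta'|\geq|\Delta|+2$.
\end{lem}
\begin{proof}
The element $T_X^{X_v}$ acts as zero on $\widehat N$ if $v$ is dead, and also if $v\in\Delta\subseteq X$. One of these happens whenever exactly one of $X$ and $X_v$ lies in $\cS$. This gives the splitting. For $X\in\cS$, the set $\Delta(X)$ is obtained from $\Delta$ by adding dead edges. Filtering by $|\Delta(X)|$ and rescaling by the units $T_X^{\Delta(X)}$, as in Lemma~\ref{lem:filtration}, gives the other claims.
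\end{proof}

Suppose that the strong $n$-link condition fails. The complexes $L_\Delta$ are finite, so there are an algebraically closed field $\FF$, a set $\Delta\in\cB^\chi$ and an integer $j\geq0$ such that
\begin{equation}\label{eq:failure}
\overline\H^{\,j-1}(L_\Delta,\FF)\neq0\qquad\text{and}\qquad|\Delta|+j\leq n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:main} i)]
Assume \eqref{eq:failure}. Then there are pairs $(\Delta,j)$ with $\overline\H^{\,j-1}(L_\Delta,\FF)\neq0$ and $|\Delta|+2j\leq2n$. Choose one with $j$ minimal, put $m=|\Delta|+j$, and let $N$ be a one-dimensional module adapted to $\Delta$.

If $|\Delta'|\geq|\Delta|+2$ and $|\Delta'|+j'=m+1$, then $j'\leq j-1$ and
$$|\Delta'|+2j'=m+1+j'\leq|\Delta|+2j\leq2n.$$
By minimality, $\overline\H^{\,j'-1}(L_{\Delta'},\FF)=0$. Lemma~\ref{lem:summand} now gives $\H^{m+1}(\ker\rho)=0$, so $\H^m(D^\bullet)$ maps onto $\overline\H^{\,j-1}(L_\Delta,\widehat N)\neq0$. As $m\leq2n$, we get $[\chi]\notin\Sigma^{2n}(G,\ZZ)$. The description of $\Sigma^\infty(G,\ZZ)$ follows from this and Corollary~\ref{cor:sufficient}.
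\end{proof}

For part ii) we look for a vector annihilated by $T_e$ for all dead edges at once. We first treat the dead edges at a single vertex.

\begin{lem}\label{lem:star}
Let $K$ be a finite set of integers $k\geq3$, and let $W$ be the Coxeter group generated by involutions $y$ and $x_k$, $k\in K$, where the $x_k$ commute and $(x_ky)^{2k}=1$. For every field $\FF$ there are an $\FF W$-module and a vector $a\neq0$ in it such that $x_ka=a$ and $q_k(x_ky)a=0$ for all $k\in K$.
\end{lem}
\begin{proof}
We may assume that $3\in K$. We build a graph $\Omega$ with edges labelled by the generators. Start with the Cayley graph of the elementary abelian group $\langle x_k\mid k\in K\rangle$, which is a cube, and name its vertices $\omega_0=1$ and $\omega_5=x_3$. Add four vertices $\omega_1,\dots,\omega_4$ and $y$-edges $\omega_0\omega_1$, $\omega_2\omega_3$ and $\omega_4\omega_5$. For every $k\in K$, add $x_k$-edges $\omega_1\omega_2$ and $\omega_3\omega_4$. Finally, for every $k\geq4$ in $K$, join the vertices $x_k$ and $x_3x_k$ of the cube by a new path of length $2k-7$ labelled $y,x_k,y,\dots,x_k,y$.

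Each vertex meets at most one edge with a given label. The components of the subgraph with labels $x_j,x_k$ are squares, cycles of length $2$, edges and points. In the subgraph with labels $x_k,y$, the component of $\omega_0$ is a cycle of length $2k$ through $\omega_0,\dots,\omega_5$. Every other component is a cycle of length $2$ or a path of length at most $3$. Indeed, the only vertices of the cube with a $y$-edge are $1$, $x_3$, and $x_j$, $x_3x_j$ for $j\geq4$.

It follows that if one side of a braid relation of $W$ can be read from a vertex of $\Omega$, then so can the other, and the two paths end at the same vertex. By Tits' theorem \cite[Theorem 3.4.2]{Davis}, a word representing $1$ can be reduced to the empty word by braid moves and by deleting squares of generators. So every path in $\Omega$ whose label is trivial in $W$ is closed. Consequently $\Omega$ embeds, preserving labels, in the Schreier graph of the subgroup formed by the labels of the closed paths at $\omega_0$.

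In the resulting permutation module, put $a=\omega_1+\omega_2-\omega_3-\omega_4$. It is non-zero and fixed by each $x_k$. For $z=x_ky$ we have $a=(z-1)(\omega_3-\omega_2)$, and $z^k$ fixes $\omega_2$ and $\omega_3$. Hence $q_k(z)a=(z^k-1)(\omega_3-\omega_2)=0$.
\end{proof}

\begin{prop}\label{prop:null}
Assume that no two mixed vertices have opposite $\chi$-values. For every field $\FF$ there are an $\FF G$-module $N$ and $0\neq a\in N$ such that $T_ea=0$ in $\widehat N$ for all dead edges $e$.
\end{prop}
\begin{proof}
For each $r>0$, one of the vertex sets $\chi^{-1}(r)$ and $\chi^{-1}(-r)$ contains no mixed vertex. Choose such a set for each $r$, and let $Y$ be their union. Every dead edge has exactly one end in $Y$.

For $y\in Y$ we define a $G$-module $N_y$ and a vector $0\neq a_y\in N_y$. If $k_e$ is even for all dead edges $e$ at $y$, take $N_y=\FF$ and $a_y=1$, with $y$ acting as $-1$ and all other vertices acting trivially. Otherwise, since $y$ is not mixed, all these $k_e$ are at least $3$. In that case take the module and vector of Lemma~\ref{lem:star} for the set of these $k_e$. The vertex $y$ acts as the generator $y$, the other end of a dead edge $e$ at $y$ acts as $x_{k_e}$, and all remaining vertices act trivially. The relations of $G$ hold because $\Gamma$ is even.

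In both cases all vertices other than $y$ fix $a_y$, and $q_{k_e}(xy)a_y=0$ for each dead edge $e=\{x,y\}$. Let $N=\bigotimes_{y\in Y}N_y$ with the diagonal action, and $a=\bigotimes_ya_y$. For a dead edge $e=\{x,y\}$ with $y\in Y$, we have $xa=a$ and $q_{k_e}(xy)a=0$ in $N$. Since $\chi(xy)=0$, in $\widehat N$ we obtain
$$T_ea=(1-y)q_{k_e}(xy)\big(a-at^{\chi(x)}\big)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main} ii)]
By Corollary~\ref{cor:sufficient}, it is enough to show that \eqref{eq:failure} implies $[\chi]\notin\Sigma^n(G,\ZZ)$. Take $N$ and $a$ from Proposition~\ref{prop:null} and make $N$ adapted to $\Delta$. We still have $T_ea=0$ for the dead edges $e$ disjoint from $\Delta$.

Let $c$ be a cocycle representing a non-zero class of $\overline\H^{\,j-1}(L_\Delta,\FF)$, and set $c(Z)=0$ if $Z$ is not a simplex of $L_\Delta$. Define $f\in D^{|\Delta|+j}$ by $f(Z\cup\Delta)=c(Z)\,T_{Z\cup\Delta}^\Delta a$. For $X=Z\cup\Delta\in\cS$, equation \eqref{eq:chain} gives
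$$df(X)=\Big(\sum_{v\in Z}\langle Z_v\mid Z\rangle\,c(Z_v)\Big)T_X^\Delta a.$$
If $Z$ is a simplex of $L_\Delta$, the sum vanishes. If not, $Z$ contains a dead edge $e$. This edge is a block of $X$, so $T_e$ is a right factor of $T_X^\Delta$ and $T_X^\Delta a=0$. Thus $f$ is a cocycle.

The class of $\rho(f)=c\,a$ is non-zero, because $\FF a$ is a direct summand of the vector space $\widehat N$. By Lemma~\ref{lem:summand}, $\H^{|\Delta|+j}(G,\widehat N)\neq0$, and Corollary~\ref{cor:test} applies.
\end{proof}

\section{The $\Sigma^1$-conjecture}\label{sec:conj}

Fix an odd integer $k\geq3$. Consider the square with vertices $x_1,x_2,y_1,y_2$ and edges $\{x_i,y_j\}$ labelled $2k_{ij}$, where
$$k_{11}=k_{12}=k_{21}=2,\qquad k_{22}=k.$$
We complete it in two ways, using edges labelled $2$. The graph $\Gamma_4$ is obtained by joining $x_1$ to $x_2$ and $y_1$ to $y_2$. The graph $\Gamma_6$ is obtained instead by adding a vertex $x_0$ joined to $x_1,x_2$ and a vertex $y_0$ joined to $y_1,y_2$. It has no triangles, so it is of $\FC$-type.

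In both cases put $\chi(x_i)=1$ and $\chi(y_j)=-1$. The four edges of the square are dead, and $\LL^\chi$ has two components, both of them trees.

\begin{prop}\label{prop:example}
For $\Gamma=\Gamma_4$ and $\Gamma=\Gamma_6$, the kernel of $\chi:A_\Gamma\to\ZZ$ is finitely generated. Hence $[\chi]\in\Sigma^1(A_\Gamma)$, although $\LL^\chi$ is disconnected.
\end{prop}
\begin{proof}
Let $K_x$ be the kernel of $\chi$ on the subgroup generated by the $x_i$. This subgroup has a central generator ($x_1$ in $\Gamma_4$ and $x_0$ in $\Gamma_6$), so $K_x$ is finitely generated. Define $K_y$ in the same way. The element $c_{ij}=(x_iy_j)^{k_{ij}}=(y_jx_i)^{k_{ij}}$ commutes with $x_i$. We show that $\ker\chi$ equals
$$H=\langle K_x,K_y,c_{11},c_{12},c_{21},c_{22}\rangle.$$

Put $z=y_1x_1$, $\alpha=x_1^{-1}x_2\in K_x$ and $\beta=y_2y_1^{-1}\in K_y$. Then $c_{11}=z^2$, $c_{21}=(z\alpha)^2$ and $c_{12}=(\beta z)^2$. So $H$ contains $z^2$, $z\alpha z$ and $z\beta z$, and therefore also
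$$(z\alpha z)z^{-2}(z\beta z)=z\alpha\beta z.$$
Since $y_2x_2=\beta z\alpha$, it follows that $(y_2x_2)^2\in H$. But $(y_2x_2)^k\in H$ and $k$ is odd. Hence $y_2x_2\in H$, and so $y_1x_1\in H$. By symmetry, $x_1y_1\in H$.

All the elements $x_i$ and $y_j^{-1}$ therefore lie in $Hx_1\cap x_1H$. Each of the subgroups $K_x$, $K_y$ and $\langle c_{ij}\rangle$ is normalized by one of these elements, so $x_1$ and $x_1^{-1}$ conjugate it into $H$. Thus $x_1$ normalizes $H$. As $A_\Gamma=\langle H,x_1\rangle$ and $H\leq\ker\chi$, we conclude that $H=\ker\chi$.
\end{proof}

\begin{obs}
Both graphs have circuit rank $3$, the least possible by \cite{Almeida}. Kochloukova \cite{Kochloukova} had found Artin groups, one of them even, whose metabelianization does not behave as the conjecture predicts; Proposition~\ref{prop:example} shows that this can happen for the group itself. The graph $\Gamma_6$ also corrects the remark in \cite[Section 3.2]{BCM} that the conjecture holds for all groups of $\FC$-type.
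\end{obs}

\begin{proof}[Proof of Theorem~\ref{teo:sharp}]
Let $G$ be the direct product of $n$ copies of $A_{\Gamma_6}$, with the above character on each factor. It is even and of $\FC$-type. Theorem~\ref{teo:meinert} gives $[\chi]\in\Sigma^{2n-1}(G)$. The complex $L_\emptyset$ is the join of $n$ complexes homotopy equivalent to $S^0$. So it is homotopy equivalent to $S^{n-1}$ and is not $(n-1)$-acyclic. The case $n=2$ contradicts both versions of the $\Sigma^2$-conjecture of \cite{Escartin}, which require $L_\emptyset$ to be $1$-acyclic.
\end{proof}

The positive result comes from a spin representation of the Coxeter group. We work in characteristic $2$, where orthogonal vectors commute in the Clifford algebra.

\begin{proof}[Proof of Theorem~\ref{teo:sigma1}]
By Meier's results \cite{Meier,M2001}, the condition is sufficient, and $[\chi]\in\Sigma^1(A_\Gamma)$ implies that $\LL^\chi$ is dominating. So assume that $\LL^\chi$ is disconnected. Edges between dead and living vertices have even labels, so killing the dead vertices gives an epimorphism onto the Artin group of the living vertices. We may therefore assume that all vertices are living. Then the vertex set is a disjoint union $V_1\sqcup V_2$ of non-empty sets such that all edges between $V_1$ and $V_2$ are dead.

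Let $\FF=\overline\FF_2$. For each edge $e$, let $m_e$ be the odd part of $\ell(e)$ and $\zeta_e\in\FF$ a primitive $m_e$-th root of unity. Let $N$ be the Clifford algebra generated by the vertices, subject to $v^2=1$, to
$$vw+wv=\zeta_e+\zeta_e^{-1}\qquad\text{for each edge }e=\{v,w\},$$
and to $vw+wv=0$ for non-adjacent vertices. It has dimension $2^{|V_1|+|V_2|}$.

For an edge $e=\{v,w\}$, the element $z=vw$ satisfies $(z+\zeta_e)(z+\zeta_e^{-1})=0$. If $m_e>1$, this gives $q_{m_e}(z)=0$. If $m_e=1$, it gives $1+z^2=0$. In both cases $z^{\ell(e)}=1$, so $A_\Gamma$ acts on $N$ by left multiplication. In both cases, too, $q_{\ell(e)/2}(z)=0$ whenever $\ell(e)$ is even and at least $6$.

Put $a=1\in N$, and define $\delta(v)=(1-v)a\in\widehat N$ for $v\in V_1$ and $\delta(v)=0$ for $v\in V_2$. The corresponding derivation of the free group respects the relations inside each $V_i$, where it is inner. For a dead edge $\{v,w\}$ labelled $2k$ we have $k\geq3$ and $\chi(vw)=0$. So $\delta((vw)^k)=q_k(vw)\delta(vw)=0$, and likewise $\delta((wv)^k)=0$. Hence $\delta$ is a derivation of $A_\Gamma$.

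It is not inner. Indeed, each $1-v$ is invertible on $\widehat N$, so $\delta(v)=(1-v)b$ for all $v$ would force both $b=a$ and $b=0$. Thus $\H^1(A_\Gamma,\widehat N)\neq0$ and $[\chi]\notin\Sigma^1(A_\Gamma)$.
\end{proof}

\begin{exam}
In $\Gamma_4$ or $\Gamma_6$, replace the labels $4,4,4,2k$ by $6,6,6,10$. The living subgraph does not change, but $\ker\chi$ is no longer finitely generated, by Theorem~\ref{teo:sigma1}.
\end{exam}

\section{Proof of Theorem~\ref{teo:undecidable}}\label{sec:undecidable}

We encode a word problem in the module $Q$ of Proposition~\ref{prop:H2}. Paths of dead edges labelled $4$ will impose linear relations, and the edge labelled $2k$ will allow us to divide by a common factor in them. Fix a finitely presented group $H$ with unsolvable word problem \cite[Chapter 12]{Rotman}.

\subsection{A family of modules}
The next lemma is a linear form of Mihailova's construction \cite{Mihailova}.

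\begin{lem}\label{lem:modules}
From a word $h$ in the generators of $H$ one can compute a finite set $S=S_1\sqcup S_2$, a finite $\FF_2$-vector space $U$ and a finite set $\cT\subseteq S\times U\times U$ with the following property. Let $R=\FF_2\langle S_1\rangle\otimes\FF_2\langle S_2\rangle$ be the tensor product of the two free algebras, and let
$$B=(R\otimes U)\big/\big\langle s\otimes u-1\otimes u'\mid(s,u,u')\in\cT\big\rangle$$
as a left $R$-module. Then $s^2B=0$ for all $s\in S$, and $B=0$ if and only if $h=1$ in $H$.
\end{lem}
\begin{proof}
Let $A$ be the finitely presented algebra obtained from $\FF_2H$ by adjoining $r,r'$ with $r(h-1)r'=1$. If $h=1$, then $A=0$. If $h\neq1$, then $h-1$ has infinite rank on a countably infinite sum of regular representations. Suitable operators $r,r'$ then exist on that space, so $A\neq0$.

Let $\alpha_1,\dots,\alpha_m$ be the generators of $A$. The matrix algebra $B=M_2(A)$ is generated by the square-zero elements $s_+=E_{12}$, $s_-=E_{21}$ and $s_i=\alpha_iE_{12}$. It is presented by
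$$s_+^2=s_-^2=0,\qquad s_+s_-+s_-s_+=1,\qquad s_+s_i=s_is_+=0,$$
together with the relations of $A$ written in the elements $s_is_-+s_-s_i$. Indeed, the first three relations provide a system of matrix units, and the next ones force $s_i$ to be a multiple of $E_{12}$.

Let $S_1$ and $S_2$ be two copies of this generating set, acting on $B$ by left and right multiplication. Write $s',s''$ for the two copies of $s$. The quotient of $R$ by the left ideal generated by the $s'-s''$ is the free algebra, and its $R$-submodules are the two-sided ideals. So $B=R/I$, where the left ideal $I$ is generated by the $s'-s''$ and the relators of $B$ written in $S_1$.

Take a finite set of words in $S$ that contains all the words occurring in these generators of $I$ and is closed under deleting the first letter. Let $U$ be the vector space on these words, modulo the generators of $I$. Let $\cT$ consist of the triples $(s,\mu,s\mu)$ such that $s\mu$ is in the set. This gives the required presentation of $B$.
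\end{proof}

\subsection{The graph}
Given these data, we construct a graph $\Gamma_0$, a character $\chi$, and a subspace $U_e\leq U$ for each dead edge $e$.

The \emph{core} of $\Gamma_0$ is the join of the discrete graphs $S_1$ and $S_2$, a vertex $o$, and an edge $e_0=\{x_0,y_0\}$. The edge $e_0$ has label $2k$, and all other edges of the core have label $2$. We put $\chi(y_0)=-1$, and $\chi=1$ on the other core vertices. We set $U_{e_0}=U$.

A \emph{wire} $(v,v';u)$ is a path of length $3$ or $4$ from $v$ to $v'$, with new interior vertices and all labels equal to $4$, along which $\chi$ alternates between $1$ and $-1$. For each of its edges we put $U_e=\FF_2u$. For each triple $(s,u,u')\in\cT$ we add two new vertices $c,c'$ with $\chi(c)=\chi(c')=1$, and five wires
\begin{equation}\label{eq:wires}
(c,s;u),\quad(c,x_0;u'),\quad(c',o;u),\quad(c',y_0;u'),\quad(c,c';u+u').
\end{equation}
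This completes $\Gamma_0$. No edge of a wire lies in a triangle, so $\Gamma_0$ is of $\FC$-type. The dead edges are $e_0$ and the edges of the wires.

\begin{lem}\label{lem:realize}
One can effectively enlarge $\Gamma_0$ to a graph $\Gamma$ of $\FC$-type, by adding vertices with $\chi=1$ and edges labelled $2$ at these vertices, with the following properties. The hypotheses of Proposition~\ref{prop:H2} hold, and $\H_1(L_\emptyset,\ZZ)\cong U$ by an isomorphism under which the subgroups $U_e$ of that proposition are the given ones.
\end{lem}
\begin{proof}
Every new triangle will have two edges labelled $2$, so the $\FC$ condition is preserved. First add a vertex $b$ joined to all of $\Gamma_0$. Now $L_\emptyset$ and all the $L_e$ are cones.

Next, for each dead edge $e=\{x,y\}$ and each $u$ in a basis of $U_e$, add a vertex $w_{e,u}$ joined only to $x$ and $y$. This adds an isolated point to $L_e$ and an arc to $L_\emptyset$. So $\H_1(L_\emptyset,\ZZ)$ is free abelian on the squares $(x,w_{e,u},y,b)$. Sending each square to its $u$ defines an epimorphism onto $U$. It remains to kill finitely many non-zero generators of the kernel without changing any $L_e$.

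Represent each generator by a cyclically reduced edge loop $(v_i)_{i\in\ZZ/m}$ in $\LL^\chi$. Here $m\geq4$, because $L_\emptyset$ is a flag complex. Add vertices $w$ and $w_i$, and join $w_i$ to $v_i$, $v_{i+1}$, $w_{i+1}$ and $w$. The new maximal cliques are $\{w_i,v_i,v_{i+1}\}$, $\{w_{i-1},w_i,v_i\}$ and $\{w,w_{i-1},w_i\}$. They form a disc attached to $L_\emptyset$ along the loop. None of these new vertices is adjacent to both ends of a dead edge, so the $L_e$ are unchanged.
\end{proof}

From now on $G=A_\Gamma$, and $P$ and $Q$ are the modules of Proposition~\ref{prop:H2}. Both have characteristic $2$.

\subsection{Comparison of the modules}

\begin{prop}\label{prop:collapse}
If $B=0$, then $Q=0$.
\end{prop}
\begin{proof}
We work in $P$, writing $u$ for the image of $1\otimes u$. For an edge $e=\{x,y\}$ of a wire and $u\in U_e$, the relation $(1+xy)u=0$ reads $x^{-1}u=yu$. So a wire $(v,v';u)$ gives $v^{-\chi(v)}u=(v')^{-\chi(v')}u$. The five wires \eqref{eq:wires} then give
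$$s^{-1}u+x_0^{-1}u'=c^{-1}(u+u')=(c')^{-1}(u+u')=o^{-1}u+y_0u'.$$
With $z=x_0y_0$, this is
$$(s^{-1}+o^{-1})u=x_0^{-1}(1+z)u'.$$
Since $k$ is odd, there is a polynomial $p$ over $\FF_2$ with $p(z)(1+z)=1+q_k(z)$. Also $q_k(z)u'=0$, because $U_{e_0}=U$. So the elements
$$\gamma_s=p(z)\,x_0\,(s^{-1}+o^{-1})\in\FF_2G\qquad(s\in S)$$
satisfy $\gamma_su=u'$ for all $(s,u,u')\in\cT$.

By the definition of the core, $\gamma_s$ and $\gamma_{s'}$ commute for $s\in S_1$ and $s'\in S_2$. Thus $P$ is an $R$-module, and the map $U\to P$ factors through $B$. If $B=0$, then $P=0$, and so $Q=0$ by Proposition~\ref{prop:H2}.
\end{proof}

\begin{prop}\label{prop:survive}
If $B\neq0$, there are an $\FF_2G$-module $M$ and a non-zero $\Lambda$-linear map $Q\to\widehat M$.
\end{prop}
\begin{proof}
We construct $M$ so that all vertices act by involutions, where the identity is allowed. We write $\bar u$ for the image of $u\in U$ in $B$.

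\emph{The core.} Let $\FF=\overline\FF_2$, and let $\zeta\in\FF$ be a primitive $k$-th root of unity. Let $x_0$ and $y_0$ act on $\FF^2$ by
$$x_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad y_0=\begin{pmatrix}0&\zeta^{-1}\\\zeta&0\end{pmatrix}.$$
Then $q_k(x_0y_0)=0$, and the two matrices have no common eigenvector. The invertible matrix $x_0+y_0$ has an eigenvector $\varepsilon$ with eigenvalue $\eta\neq0$. This vector is not an eigenvector of $x_0$ or of $y_0$.

On $M'=\FF^2\otimes_{\FF_2}B$, let $x_0$ and $y_0$ act on the first factor, let $o$ act trivially, and let $s\in S$ act as $1+\eta\otimes s$. These are involutions, since $s^2B=0$, and they satisfy the relations of the core. Put $M=M'\oplus M'$, regarded as a vector space over $\FF_2$, and let each core vertex $v$ act by $(m,m')\mapsto(vm',vm)$.

Define $a:U\to M$ by $a(u)=(\varepsilon\otimes\bar u,0)$. This map is non-zero, because $U$ generates $B$. For $(s,u,u')\in\cT$ we have
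\begin{equation}\label{eq:four}
(s+o)a(u)=(0,\eta\varepsilon\otimes\bar u')=(x_0+y_0)a(u').
\end{equation}

\emph{The vertices $c$ and $c'$.} Fix $(s,u,u')\in\cT$. If $a(u)$ and $a(u')$ are both non-zero, then they are distinct, since $s\bar u=\bar u'$ and $s^2B=0$. In that case $sa(u)$ and $x_0a(u')$ are also distinct, since their second coordinates lie in $\FF\varepsilon\otimes B$ and $\FF x_0\varepsilon\otimes B$. So in all cases
$$a(u)\mapsto sa(u),\qquad a(u')\mapsto x_0a(u')$$
defines an $\FF_2$-linear isomorphism from a subspace of $M'\oplus0$ onto a subspace of $0\oplus M'$. Extend it to an involution $c$ of $M$. In the same way, choose an involution $c'$ that agrees with $o$ on $a(u)$ and with $y_0$ on $a(u')$. By \eqref{eq:four}, $c$ and $c'$ agree on $a(u+u')$. Hence the two ends of every wire $(v,v';u)$ agree on $a(u)$.

\emph{The wires.} Let $(v,v';u)$ be a wire, and put $m=a(u)$ and $d=m+vm=m+v'm$. If $d=0$, let the interior vertices act trivially.

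Otherwise $m\notin\ker(1+v)\supseteq\im(1+v)$. So there is a linear form $f$ with $f(m)=1$ that vanishes on $\im(1+v)$, and in particular on $d$. The map $\tau=1+f(\cdot)d$ is an involution that commutes with $v$ and agrees with it on $m$. Define $\tau'=1+f'(\cdot)d$ in the same way from $v'$. As $f(d)=f'(d)=0$, the maps $\tau$ and $\tau'$ commute. Let the interior vertex next to $v$ act as $\tau$, and the other interior vertices as $\tau'$.

In either case, consecutive vertices of the wire commute and agree on $m$. Finally, let the vertices outside $\Gamma_0$ act trivially. All the relations of $G$ now hold on $M$.

For an edge $e=\{x,y\}$ of the wire above, $xm=ym$ implies that $xy$ fixes $m$ and $xm$. Therefore, in $\widehat M$,
$$T_em=(1-y)(1+xy)\big(m-(xm)t\big)=0.$$
Also $T_{e_0}$ annihilates $\widehat M$, because $q_k(x_0y_0)$ does. So $\lambda\otimes u\mapsto\lambda a(u)$ induces a non-zero map $Q\to\widehat M$.
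\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:undecidable}]
Given a word $h$, construct $G=A_\Gamma$ and $\chi$ as above. Let $E$ be the free group of rank two, and let $G_n=G\times E^{n-2}$. This is an Artin group of the kind in the statement. Extend $\chi$ to it by the value $1$ on the new generators. We claim that $[\chi]\in\Sigma^n(G_n,\ZZ)$ if and only if $h=1$ in $H$, which proves the theorem.

If $h=1$, then $B=0$, and $[\chi]\in\Sigma^2(G,\ZZ)$ by Propositions~\ref{prop:H2} and~\ref{prop:collapse}. Every non-zero character of $E$ lies in $\Sigma^0(E,\ZZ)$, so Theorem~\ref{teo:meinert} gives $[\chi]\in\Sigma^n(G_n,\ZZ)$.

Suppose that $h\neq1$, and take $M$ from Proposition~\ref{prop:survive}. The free complex $\Lambda\otimes_GC_\bullet$ is exact in degrees $0$ and $1$. So it is the sum of a contractible complex and a complex starting in degree $2$, and
$$\H^2(G,\widehat M)=\Hom_\Lambda(Q,\widehat M)\neq0.$$
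Now $\widehat M$ is a vector space over the field $\widehat{\FF_2}$, and $\H^1(E,\widehat{\FF_2})\neq0$ because $E$ has Euler characteristic $-1$. Let $E^{n-2}$ act trivially on $M$. The K\"unneth formula over $\widehat{\FF_2}$ gives $\H^n(G_n,\widehat M)\neq0$. By Corollary~\ref{cor:test}, $[\chi]\notin\Sigma^n(G_n,\ZZ)$.
\end{proof}

\section{The homotopic invariants}\label{sec:homotopic}

We finish by combining Theorem~\ref{teo:main} with a projection argument of the kind used by Bestvina and Brady \cite{BB}.

\begin{teo}\label{teo:homotopic}
Let $G=A_\Gamma$ be an even Artin group of $\FC$-type and $\chi\neq0$ a character. Then $[\chi]\in\Sigma^\infty(G)$ if and only if $L_\emptyset$ is contractible and $L_\Delta$ is acyclic for all $\Delta\in\cB^\chi$.

If $n\geq3$ and no two mixed vertices have opposite $\chi$-values, then $[\chi]\in\Sigma^n(G)$ if and only if the strong $n$-link condition holds and $L_\emptyset$ is simply connected.
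\end{teo}
\begin{proof}
Recall that $\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G,\ZZ)$. By Theorem~\ref{teo:main}, it is enough to prove the following: under the strong $3$-link condition, $[\chi]\in\Sigma^2(G)$ if and only if $L_\emptyset$ is simply connected.

By \cite[Theorem 6.1]{BCM}, $[\chi]\in\Sigma^2(G)$ provided that each $L_\Delta$ is $(1-|\Delta|)$-connected. For $\Delta\neq\emptyset$ this is part of the strong $2$-link condition, so one implication follows.

Conversely, suppose that $[\chi]\in\Sigma^2(G)$. Let $K$ be the flag complex of the full subgraph on the living vertices. Its $2$-skeleton lies in the complex obtained from $L_\emptyset$ by attaching, for each dead edge $e$, the contractible complex $e\star L_e$ along $\partial e\star L_e$. The latter is simply connected, because $L_e$ is non-empty and connected. So $\pi_1(L_\emptyset)\cong\pi_1(K)$, and it suffices to contract in $K$ an arbitrary edge loop $(v_i)$ of $\LL^\chi$.

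Let $Y$ be the Cayley $2$-complex of $G$, and $Y'$ the standard CAT(0) cube complex of the RAAG on $K$. The natural epimorphism from $G$ to this RAAG induces an equivariant map $Y\to Y'$, which changes the height $\chi$ by a bounded amount. Geodesic projection maps $Y'\setminus\{1\}$ continuously to the link of the vertex $1$. That link maps to $K$ by $v^{\pm1}\mapsto v$. Thus all sufficiently high superlevel sets of $Y$ map to $K$. Under this map, a power of $v$ goes to $v$, and the Cayley graph of $A_e$ goes into the edge $e$.

For an edge $e$ of $\LL^\chi$, the character $\chi$ is non-zero on the centre of $A_e$, so its restriction lies in $\Sigma^1(A_e)$ \cite[Lemma 2.1]{M2001}. We can therefore join high powers of $v_i$ and $v_{i+1}$ by a high path in the Cayley graph of $A_{\{v_i,v_{i+1}\}}$. This gives arbitrarily high loops in $Y$ whose images in $K$ are homotopic to $(v_i)$. Since $[\chi]\in\Sigma^2(G)$, these loops contract with a uniformly bounded loss of height. Hence $(v_i)$ contracts in $K$.
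\end{proof}

\end{document}
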